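\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}

\newcommand{\nf}{\downarrow}
\newcommand{\fork}{\not\downarrow}
\newcommand{\fnf}{\downarrow^{\mathrm{fin}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Weakly successful good frames are successful}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract elementary classes; good frames; uniqueness triples; forking; orthogonality}

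\begin{document}

\begin{abstract}
To pass from a good $\lambda$-frame to a good $\lambda^+$-frame, Shelah imposed two conditions: the existence of uniqueness triples, and the smoothness of an ordering defined from non-forking amalgamation. We prove in ZFC that, for a frame on a class categorical in $\lambda$, the first condition implies the second. In fact the new ordering is the original one. This answers a question of Jarden and of Boney and Vasey. Earlier proofs of smoothness needed few models in $\lambda^{++}$, or a further hypothesis on $\lambda^+$ such as tameness with amalgamation. We assume nothing above $\lambda$. The main step is a canonicity theorem: for limit extensions, non-forking amalgamation of models is determined by the forking of finite sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\s$ be a good $\lambda$-frame on an abstract elementary class (AEC) $K$ that is categorical in $\lambda$. When $\s$ is weakly successful, it comes with a relation $\NF$ of non-forking amalgamation for models of size $\lambda$. We prove the following about such frames:

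\begin{enumerate}
\item\label{res-canon} If one side of an amalgam is limit over the base, then the amalgam is non-forking as soon as the finite subsets of that side do not fork with the other side (Theorem \ref{canon}).
\item\label{res-succ} $\s$ is successful. Moreover, the ordering that $\NF$ induces on $K_{\lambda^+}$ is the ordering of $K$ (Theorem \ref{reflect} and Corollary \ref{successful}).
\item\label{res-frame} The saturated models of size $\lambda^+$ carry a good $\lambda^+$-frame, and $K$ has a model of size $\lambda^{+++}$ (Corollary \ref{next-frame}).
\end{enumerate}

We first explain where the problem comes from.

In 2009, Shelah \cite[Chapter II]{Sh09} published the theory of good frames, an axiomatization of superstability in a single cardinal. Its central task is to obtain a good $\lambda^+$-frame from a good $\lambda$-frame. Shelah did this by means of two dividing lines. A frame is \emph{weakly successful} if it has enough uniqueness triples. It is \emph{successful} if in addition a certain ordering $\prec^{\NF}$ on the saturated models of size $\lambda^+$ is smooth. Each dividing line has its own non-structure theorem. The second one says that a weakly successful frame is successful unless there are $2^{\lambda^{++}}$ models of size $\lambda^{++}$ \cite[Section II.8]{Sh09}. In 2013, Jarden and Shelah \cite{JS13} simplified and generalized this theory.

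In 2016, Jarden \cite[7.19]{Ja16} replaced the bound on the number of models by $(\lambda,\lambda^+)$-tameness and amalgamation in $\lambda^+$. In 2018, Boney and Vasey \cite{BV18} showed that the first dividing line is a real one: a frame in the Hart--Shelah example is not weakly successful. They asked whether a frame can be weakly successful without being successful \cite[Question 1.3]{BV18}, see also \cite[7.1]{Ja16}. In 2020, Vasey \cite{Va20} ruled this out when a good $\lambda^+$-frame is already present. By (\ref{res-succ}), it never happens.\footnote{Categoricity in $\lambda$ is part of the definition of ``successful'' in \cite{BV18}, and we keep that convention. We do not treat non-categorical frames, see Question \ref{q-categ}.}

Our method comes from the proof by Boney, Grossberg, Kolesnikov and Vasey \cite{BGKV} that forking is canonical. They compare two independence relations in two moves. Local character and symmetry show that a long independent sequence has a member independent from a given set \cite[Lemma 4.11]{BGKV}. Uniqueness then carries information from a well-placed copy of a model back to the original \cite[Lemma 4.7]{BGKV}. Here too there are two relations. The relation $\NF$ has uniqueness, and the problem is to prove that it has local character. Its finitary approximation $\fnf$ has local character, but is not known to have uniqueness. The two moves appear below as Lemmas \ref{weight} and \ref{orth-base}. We use them to build non-forking amalgams whose top model is dominated by finite subsets of one side, and these amalgams let us identify the two relations.

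Section \ref{prelim} states the results that we quote. Section \ref{sets} extends $\NF$ to sets and proves local character for finite sets. Most of it will be familiar to readers of \cite[Section II.6]{Sh09} and \cite{JSi13}, who may prefer to begin with Section \ref{orth-sec}, where the dominated amalgams are built. We prove (\ref{res-canon}) in Section \ref{compare}, and deduce (\ref{res-succ}) and (\ref{res-frame}) in Section \ref{applications}.

\section{Notation and prerequisites}\label{prelim}

We take the basic theory of AECs and Galois types for granted. Good frames are defined in \cite[II.2.1]{Sh09}. They need not be type-full. Except in Section \ref{stab-sec}, we assume:

\begin{hypothesis}\label{hyp}
$(K,\prec)$ is an AEC categorical in $\lambda\ge\operatorname{LS}(K)$, and $\s$ is a weakly successful good $\lambda$-frame on $K$.
\end{hypothesis}

\subsection{The monster model}

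The class $K_\lambda$ has amalgamation, joint embedding and no maximal models, and is stable. Hence there is a saturated $\mon\in K_{\lambda^+}$. Every member of $K_{\lambda}\cup K_{\lambda^+}$ embeds in $\mon$. If $M\prec\mon$ has size $\lambda$, then every $K$-embedding of $M$ into $\mon$ extends to an automorphism.

By default, a \emph{model} is some $M\prec\mon$ of size $\lambda$, and a \emph{set} is a subset of $\mon$ of size at most $\lambda$. A \emph{chain} is an increasing continuous sequence of models, not necessarily strictly increasing. Its length is less than $\lambda^+$ unless we say otherwise. We write $AB$ for $A\cup B$. For enumerated sets, $A\equiv_C B$ means that an automorphism fixing $C$ pointwise sends the enumeration of $A$ to that of $B$. To \emph{move} some objects \emph{over $C$} is to replace them by their images under one automorphism fixing $C$ pointwise.

A model $N$ is \emph{limit over $M$} if there is a chain $(M_i)_{i\le\delta}$ from $M$ to $N$, with $\delta$ limit and each $M_{i+1}$ universal over $M_i$. Then $N$ is universal over $M$, and is limit over every model $M'\prec M$.

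\begin{fact}[{\cite[II.1.16, II.4.8, II.4.3]{Sh09}}]\label{limit} \
\begin{enumerate}
\item For every $M$ there is a model limit over $M$, unique up to isomorphism over $M$.
\item If $(M_i)_{i\le\lambda}$ is a chain and each $M_{i+1}$ realizes all basic types over $M_i$, then $M_\lambda$ is limit over $M_0$.
\end{enumerate}
\end{fact}

By categoricity, every model is limit over some model.

\subsection{Good frames}

Besides invariance, monotonicity and transitivity of $\s$-forking, we will use the following without further comment. Basic types are nonalgebraic. Every proper extension of $M$ realizes a basic type over $M$. A basic type has a unique non-forking extension to each larger model. If a type over $N$ does not fork over $M$, then its restriction to any model between $M$ and $N$ is basic. Finally, a basic type over the union of a chain does not fork over some member of the chain.

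\begin{mydef}
Let $M\prec N$ and let $a\in N$ have a basic type over $M$. We call $(a,M,N)$ a \emph{uniqueness triple} if $N\equiv_{M'}f(N)$ whenever $M\prec M'$, $f\in\Aut_M(\mon)$, and neither $\gtp(a/M')$ nor $\gtp(f(a)/M')$ forks over $M$. The frame is \emph{weakly successful} if such an $N$ exists whenever $\gtp(a/M)$ is basic.
\end{mydef}

For models $M\prec N_1,N_2$, we write $N_1\nf_M N_2$ if Shelah's relation $\NF(M,N_1,N_2,N_3)$ holds for some (equivalently, every) model $N_3\supseteq N_1N_2$. We only need its formal properties.

\begin{fact}[{\cite[Section II.6]{Sh09}, \cite[5.5.4]{JS13}}]\label{nf-fact}
The relation $\nf$ is invariant under automorphisms, symmetric in $N_1,N_2$, and preserved when $N_1,N_2$ are replaced by smaller extensions of $M$. It also satisfies:
\begin{itemize}
\item $(E)$ Existence: If $M\prec N_1,N_2$, there is $N_1'\equiv_M N_1$ with $N_1'\nf_M N_2$.
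\item $(U)$ Uniqueness: If $N_1\equiv_M N_1'$, $N_1\nf_M N_2$ and $N_1'\nf_M N_2$, then $N_1\equiv_{N_2}N_1'$.
\item $(LT)$ Long transitivity: If $(M_i)_{i\le\gamma}$ and $(N_i)_{i\le\gamma}$ are chains with $M_i\prec N_i$, and $N_i\nf_{M_i}M_{i+1}$ for all $i<\gamma$, then $N_0\nf_{M_0}M_\gamma$.
\item $(R)$ Respect for $\s$: If $N_1\nf_M N_2$ and $a\in N_1$ has a basic type over $M$, then $\gtp(a/N_2)$ does not fork over $M$.
\end{itemize}
\end{fact}

\begin{mydef}[{\cite[6.1.4, 10.1.1]{JS13}}]
For $\mathcal M\prec\mathcal N$ in $K_{\lambda^+}$, write $\mathcal M\prec^{\NF}\mathcal N$ if they are the unions of increasing continuous sequences $(M_\alpha)_{\alpha<\lambda^+}$ and $(N_\alpha)_{\alpha<\lambda^+}$ in $K_\lambda$ such that $\NF(M_\alpha,N_\alpha,M_{\alpha+1},N_{\alpha+1})$ for all $\alpha$.

The frame is \emph{successful} if $\prec^{\NF}$ is smooth on the saturated members of $K_{\lambda^+}$. That is, if $(\mathcal M_i)_{i\le\delta}$ is a $\prec^{\NF}$-increasing continuous sequence of such models, $\delta<\lambda^{++}$ is limit, $\mathcal N\in K_{\lambda^+}$ is saturated, and $\mathcal M_i\prec^{\NF}\mathcal N$ for all $i<\delta$, then $\mathcal M_\delta\prec^{\NF}\mathcal N$.
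\end{mydef}

\section{Independence for sets}\label{sets}

In this section, we set up the forking calculus used later. The arguments are standard, and we include them to make clear that they do not require the frame to be successful.

\subsection{The minimal closure}

\begin{mydef}[{\cite[Definition 3.4]{BGKV}}]
For sets $A,B$, write $A\nf_M B$ if there are models $N_1\supseteq MA$ and $N_2\supseteq MB$ with $N_1\nf_M N_2$.
\end{mydef}

This agrees with the old relation on extensions of $M$. It is invariant, symmetric and monotone, and $A\nf_M M$ always holds.

\begin{lem}\label{calc}
Let $M\prec N$.
\begin{enumerate}
\item\label{c-ext} Extension: If $A\nf_M B$, then any set $C$ can be moved over $MB$ so that $A\nf_M BC$.
\item\label{c-uq} Uniqueness: If $A\equiv_M A'$, $A\nf_M N$ and $A'\nf_M N$, then $A\equiv_N A'$.
\item\label{c-tr} Transitivity: $A\nf_M NB$ if and only if $A\nf_M N$ and $A\nf_N B$.
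\item\label{c-ex} Exchange: If $A\nf_M BC$ and $B\nf_M C$, then $AB\nf_M C$.
\item\label{c-up} If $AB\nf_M N$ and $A\nf_M B$, then $A\nf_N B$.
\item\label{c-bs} If $\gtp(a/M)$ is basic, then $a\nf_M N$ if and only if $\gtp(a/N)$ does not fork over $M$. In particular $a\fork_M a$.
\item\label{c-dom} If $(a,M,N)$ is a uniqueness triple and $B\nf_M a$, then $B\nf_M N$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item Let $N_1,N_2$ witness $A\nf_M B$, and take a model $N_3\supseteq N_2C$. By $(E)$, find $N_1'\equiv_M N_1$ with $N_1'\nf_M N_3$. By $(U)$, some $f\in\Aut_{N_2}(\mon)$ sends $N_1'$ to $N_1$. Replace $C$ by $f[C]$.

\item Take a model $N_1\supseteq MA$ with $N_1\nf_M N$, and $N_1'$ with $(A,N_1)\equiv_M(A',N_1')$. By extension, move $N_1'$ over $MA'$ so that $N_1'\nf_M N$. Now apply $(U)$.

\item Fix a model $N'\supseteq NB$. There is $A'\equiv_M A$ with both $A'\nf_M N'$ and $A'\nf_N N'$. Indeed, put a copy $A'$ of $A$ over $M$ in a model $P\succ M$ with $P\nf_M N$. Take a model $P'\supseteq PN$, move $A',P,P'$ over $N$ so that $P'\nf_N N'$, and use $(LT)$.

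If $A\nf_M NB$, choose $N'$ so that $A\nf_M N'$. Then $A\equiv_{N'}A'$ by (\ref{c-uq}), so $A\nf_N N'$. For the converse, choose $N'$ so that $A\nf_N N'$. Two applications of (\ref{c-uq}) give first $A\equiv_N A'$ and then $A\equiv_{N'}A'$. So $A\nf_M N'$.

\item Take a model $P\supseteq MB$ with $C\nf_M P$, and move it over $MBC$ so that $A\nf_M PC$. By transitivity and symmetry, $C\nf_P A$, and hence $C\nf_M PA$.

\item By exchange, $NB\nf_M A$. Apply symmetry and transitivity.

\item One direction is $(R)$. For the other, take $a'\equiv_M a$ with $a'\nf_M N$. By $(R)$ and uniqueness in $\s$, $a'\equiv_N a$. The last assertion holds because basic types are nonalgebraic.

\item Take a model $M'\supseteq MB$ with $a\nf_M M'$, and $f\in\Aut_M(\mon)$ with $f[N]\nf_M M'$. By (\ref{c-bs}) and the definition of a uniqueness triple, $N\equiv_{M'}f(N)$. So $N\nf_M M'$. \qedhere
\end{enumerate}
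\end{proof}

\subsection{Free extensions of chains}

\begin{mydef}
A chain $\bar N$ is a \emph{free extension} of a chain $\bar M$ of the same length if $M_i\prec N_i$ and $N_i\nf_{M_i}M_j$ for all $i\le j$. It is \emph{full} if moreover $N_0$ is limit over $M_0$, and each $N_{i+1}$ is limit over some model containing $N_iM_{i+1}$.
\end{mydef}

By $(LT)$, it suffices to check independence for $j=i+1$.

\begin{remark}\label{iterate}
Free extensions can be iterated. Suppose $\beta<\lambda^+$ and $(\bar N^\alpha)_{\alpha\le\beta}$ is a sequence of chains, with $\bar N^{\alpha+1}$ a free extension of $\bar N^\alpha$ and with coordinatewise unions at limits. Then $\bar N^\beta$ is a free extension of $\bar N^0$. To see this, apply symmetry and $(LT)$ to $(N_i^\alpha)_{\alpha\le\beta}$ and $(N_{i+1}^\alpha)_{\alpha\le\beta}$.
\end{remark}

The next lemma and its corollary go back to \cite[Section II.6]{Sh09}.

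\begin{lem}\label{free}
Let $\bar M=(M_i)_{i\le\gamma}$ be a chain.
\begin{enumerate}
\item\label{f-one} If $k\le\gamma$ is zero or a successor and $M_k\prec P$, then there is a free extension $\bar N$ with $N_k\equiv_{M_k}P$.
\item\label{f-lim} There is a free extension $\bar N$ with $N_\gamma$ limit over $M_\gamma$.
\item\label{f-full} If $\bar N$ is a full free extension, then $N_\gamma$ is limit over $M_\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{f-one}) We build a chain $\bar N$ and increasing embeddings $f_i:M_i\to N_i$. Let $N_i:=M_i$ for $i<k$, let $N_k:=P$, and let $f_i$ be the inclusion for $i\le k$. For $i\ge k$, use $(E)$ to extend $f_i$ to $f_{i+1}$ with $N_i\nf_{f_i[M_i]}f_{i+1}[M_{i+1}]$. Let $N_{i+1}$ be limit over a model containing both sides. Take unions at limits. At the end, apply an automorphism extending $f_\gamma^{-1}$.

If $\gamma$ is not limit, then (\ref{f-lim}) follows from (\ref{f-one}), and (\ref{f-full}) is immediate. So assume $\gamma$ is limit.

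(\ref{f-lim}) A basic type $p$ over $M_\gamma$ does not fork over $M_k$ for some successor $k<\gamma$. Apply (\ref{f-one}) to a model realizing $p\upharpoonright M_k$. By $(R)$, the resulting $N_\gamma$ realizes $p$. Iterate this $\lambda$ times, treating at each step the non-forking extension of another basic type over $M_\gamma$. We get a free extension whose top realizes all basic types over $M_\gamma$. Now repeat the whole process $\lambda$ times and use Fact \ref{limit}(2).

(\ref{f-full}) We first find one full free extension with the required property. Let $\bar N^0$ be a free extension of $\bar M$ with $N_0^0$ limit over $M_0$. Build $(\bar N^\alpha)_{\alpha\le\gamma}$ as in Remark \ref{iterate}. By applying (\ref{f-lim}) and then (\ref{f-one}), arrange that $N_\gamma^{\alpha+1}$ is universal over $N_\gamma^\alpha$ and $N_{\alpha+1}^{\alpha+1}$ is limit over $N_{\alpha+1}^\alpha$. The diagonal $D_i:=N_i^i$ is then a full free extension of $\bar M$, and $D_\gamma$ is limit over $M_\gamma$.

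It remains to build increasing isomorphisms $g_i:D_i\cong N_i$ fixing $M_i$. Fact \ref{limit}(1) gives $g_0$, and we take unions at limits. By $(U)$, $g_i$ extends to an automorphism $h$ fixing $M_{i+1}$. Now $h[D_{i+1}]$ and $N_{i+1}$ are limit over models $X$ and $X'$ respectively, both containing $N_iM_{i+1}$. If $Y$ is limit over a model containing $XX'$, then $h[D_{i+1}]\cong_X Y\cong_{X'}N_{i+1}$. Composing these maps with $h$ gives $g_{i+1}$.
\end{proof}

\begin{remark}\label{long}
The recursion in (\ref{f-one}) can be run for $\lambda^+$ steps if the final automorphism is omitted. Thus every chain of length $\lambda^+$ has an isomorphic copy that admits a full free extension.
\end{remark}

\begin{cor}\label{local}
Let $(M_i)_{i\le\delta}$ be a chain with $\delta$ limit, and let $F$ be a finite set.
\begin{enumerate}
\item Local character: $F\nf_{M_i}M_\delta$ for all sufficiently large $i<\delta$.
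\item Continuity: If $F\nf_{M_0}M_i$ for all $i<\delta$, then $F\nf_{M_0}M_\delta$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\bar N$ as in Lemma \ref{free}(\ref{f-lim}). Some $F'\equiv_{M_\delta}F$ lies in $N_\delta$, hence in $N_i$ for all large $i$. This gives (1), and (2) follows by transitivity.
\end{proof}

\subsection{Independent sets}

The following is a form of the finite independence studied in \cite{JSi13}.

\begin{mydef}
A subset $I$ of $\mon$, possibly of size $\lambda^+$, is \emph{independent over $M$} if each of its elements has a basic type over $M$, and $F\nf_M G$ for all disjoint finite $F,G\subseteq I$.
\end{mydef}

\begin{lem}\label{indep} \
\begin{enumerate}
\item\label{i-up} Suppose $I$ is independent over $M$, $M\prec N$, and $F\nf_M N$ for all finite $F\subseteq I$. Then $I$ is independent over $N$.
\item\label{i-union} Suppose $F$ and $G$ are finite, each is independent over $M$, and $F\nf_M G$. Then they are disjoint and $FG$ is independent over $M$.
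\item\label{i-down} Suppose $(M_i)_{i\le\delta}$ is a chain with $\delta$ limit, and $F$ is finite and independent over $M_\delta$. Then $F$ is independent over $M_i$ for all sufficiently large $i<\delta$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item Use parts (\ref{c-up}) and (\ref{c-bs}) of Lemma \ref{calc}.
\item Disjointness follows from Lemma \ref{calc}(\ref{c-bs}). Given partitions $F=F_1F_2$ and $G=G_1G_2$, exchange yields $F_1\nf_M G_1F_2G_2$ and $G_1\nf_M F_2G_2$. One more exchange yields $F_1G_1\nf_M F_2G_2$.
\item For large $i$, the elements of $F$ have basic types over $M_i$, and $F\nf_{M_i}M_\delta$. Apply transitivity. \qedhere
\end{enumerate}
\end{proof}

We can now define the relation that will be compared with $\nf$. It is a variant of the left weak non-forking amalgamation of Shelah and Vasey \cite[Section 3]{SV18}.

\begin{mydef}
For $M\prec N,N'$, write $N\fnf_M N'$ if $F\nf_M N'$ for every finite $F\subseteq N$ that is independent over $M$.
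\end{mydef}

Clearly $N\nf_M N'$ implies $N\fnf_M N'$.

\section{Orthogonality and domination}\label{orth-sec}

In this section, we decompose a limit extension of $M$ into uniqueness triples, each of which is either based on $M$ or orthogonal to $M$. We then show that the steps of the first kind control the whole extension, even after the base is enlarged (Corollary \ref{key}).

\subsection{Orthogonality}

Having a common non-forking extension is an equivalence relation on basic types. We call its classes \emph{global types}. A global type $\bp$ is \emph{based on $M$} if it has a member over $M$. That member is unique and is denoted by $\bp|M$. In this case $\bp$ is based on every extension of $M$, and is fixed by $\Aut_M(\mon)$.

\begin{mydef}
Write $\bp\perp\bq$ if $a\nf_N b$ whenever $\bp,\bq$ are both based on $N$, $a$ realizes $\bp|N$, and $b$ realizes $\bq|N$. Write $\bp\perp M$ if $\bp\perp\bq$ for all $\bq$ based on $M$.
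\end{mydef}

The next three lemmas are analogs of well-known first-order facts \cite{Sh90}. Shelah develops orthogonality for frames in \cite[Section III.6]{Sh09}, but there the frame is already successful, so we need direct proofs.

\begin{lem}\label{orth-any}
Suppose $\bp\not\perp\bq$, and both are based on $N$. Then for every $a$ realizing $\bp|N$, there is $b$ realizing $\bq|N$ with $a\fork_N b$.
\end{lem}
\begin{proof}
Let $N'$ be a model over which non-orthogonality is witnessed, and let $N^*$ be limit over a model containing $NN'$. Since $N$ is a limit model, local character gives $N_0$ such that $N$ is limit over $N_0$ and $\bp,\bq$ are based on $N_0$. By Fact \ref{limit}(1), an automorphism over $N_0$ sends $N$ onto $N^*$. It fixes $\bp$ and $\bq$. The same applies to $N'$. Hence an automorphism fixing $\bp$ and $\bq$ sends $N'$ onto $N$, and so there is a witnessing pair over $N$. Move it over $N$ so that its first entry is $a$.
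\end{proof}

\begin{lem}\label{orth-base}
Suppose $M\prec P,Q$ and $P\nf_M Q$. If $\bp$ is based on $P$ and $\bp\perp M$, then $\bp\perp Q$.
\end{lem}
\begin{proof}
Let $(M_i)_{i\le\delta}$ witness that $M=M_\delta$ is a limit model. Take a free extension $\bar N$ with $N_\delta$ limit over $M$. Move $\bar N$ over $M$ so that $P\prec N_\delta$, and then over $P$ so that $N_\delta\nf_M Q$. By local character, $\bp$ is based on $N_i$ for some $i<\delta$. Since $N_i\nf_{M_i}M$ and $N_i\nf_M Q$, we have $N_i\nf_{M_i}Q$.

As $M$ is universal over $M_i$, there is $Q'\prec M$ with $Q'\equiv_{M_i}Q$. By monotonicity, $N_i\nf_{M_i}Q'$. By $(U)$, some $g\in\Aut_{N_i}(\mon)$ sends $Q$ onto $Q'$. If $\bq$ is based on $Q$, then $g(\bq)$ is based on $M$, so $g(\bp)=\bp\perp g(\bq)$. Thus $\bp\perp\bq$.
\end{proof}

\begin{lem}\label{orth-fin}
Suppose $Q\prec R$, $\bp$ is based on $R$, $\bp\perp Q$, and $c$ realizes $\bp|R$. If $F$ is finite and independent over $Q$, and $F\nf_Q R$, then $c\nf_R F$.
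\end{lem}
\begin{proof}
We use induction on $|F|$, the empty case being trivial. By Lemma \ref{indep}(\ref{i-up}), $F$ is independent over $R$. Pick $b\in F$, let $F':=F\setminus\{b\}$, and take a uniqueness triple $(b,R,R')$. We have $c\nf_R b$ by orthogonality, and $F'\nf_R b$ by independence. Lemma \ref{calc}(\ref{c-dom}) gives $c\nf_R R'$ and $F'\nf_R R'$. So $c$ realizes $\bp|R'$, and $F'\nf_Q R'$. By induction $c\nf_{R'}F'$, and by transitivity $c\nf_R R'F'$.
\end{proof}

\subsection{Normal towers}

\begin{mydef}
A \emph{tower} $(\bar P,\bar c)$ consists of a chain $(P_i)_{i\le\gamma}$ and elements $c_i\in P_{i+1}$, for $i<\gamma$, with $\gtp(c_i/P_i)$ basic. It is \emph{normal} if for each $i<\gamma$, $(c_i,P_i,P_{i+1})$ is a uniqueness triple and one of the following holds:
\begin{itemize}
\item[(a)] $\gtp(c_i/P_i)$ does not fork over $P_0$.
\item[(b)] The global type of $\gtp(c_i/P_i)$ is orthogonal to $P_0$.
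\end{itemize}
\end{mydef}

The following bookkeeping device will be used twice. A \emph{listing} of a chain $(N_i)_{i\le\lambda\cdot\omega}$ is a sequence $(x_i)_{i<\lambda\cdot\omega}$ such that, for each $n<\omega$, the $x_i$ with $\lambda\cdot n\le i<\lambda\cdot(n+1)$ enumerate $N_{\lambda\cdot n}$. Note that $x_i\in N_i$, and that a listing can be chosen while the chain is being built.

\begin{lem}\label{cover}
Let $\gamma=\lambda\cdot\omega$, let $(P_i)_{i\le\gamma}$ and $(N_i)_{i\le\gamma}$ be chains with $P_i\prec N_i$, and let $(x_i)_{i<\gamma}$ be a listing of $\bar N$. Suppose $x_i\fork_{P_i}P_{i+1}$ whenever $\gtp(x_i/P_i)$ is basic. Then $P_\gamma=N_\gamma$.
\end{lem}
\begin{proof}
Otherwise some $x\in N_\gamma$ has a basic type over $P_\gamma$, and this type does not fork over some $P_k$ with $k<\gamma$. Choose $i\ge k$ with $x_i=x$. Then $\gtp(x_i/P_i)$ is basic and $x_i\nf_{P_i}P_{i+1}$, a contradiction.
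\end{proof}

\begin{lem}[Existence of normal towers]\label{normal}
If $N$ is limit over $M$, there is a normal tower with $P_0=M$ and $P_\gamma=N$.
\end{lem}
\begin{proof}
Let $\gamma:=\lambda\cdot\omega$. We build the tower together with a chain $\bar N$ and a listing $(x_i)_{i<\gamma}$ of $\bar N$. Start with $P_0=N_0=M$, and take unions at limits.

At stage $i$, let $a:=x_i$ if $\gtp(x_i/P_i)$ is basic. Otherwise let $a$ be any element with a basic type over $P_i$. If the global type of $\gtp(a/P_i)$ is orthogonal to $M$, put $c_i:=a$. If not, Lemma \ref{orth-any} gives $c_i$ such that $\gtp(c_i/P_i)$ does not fork over $M$ and $a\fork_{P_i}c_i$. Choose a uniqueness triple $(c_i,P_i,P_{i+1})$, and let $N_{i+1}\supseteq P_{i+1}$ be universal over $N_i$. In both cases $a\fork_{P_i}P_{i+1}$.

By Lemma \ref{cover}, $P_\gamma=N_\gamma$, which is limit over $M$. Move the tower over $M$ so that its top is $N$.
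\end{proof}

\subsection{Dominating towers}

We begin with the local form of \cite[Lemma 4.11]{BGKV}. The proof of its first part is the one given there, with uniqueness triples supplying the chain of models. Compare also the dimension theory of \cite{JSi13}.

\begin{lem}\label{weight}
Let $I$ be independent over $M$.
\begin{enumerate}
\item For every element $c$, there is a finite $I'\subseteq I$ such that $F\nf_M c$ for all finite $F\subseteq I\setminus I'$.
\item For every model $N\succ M$, there is $I'\subseteq I$ of size at most $\lambda$ such that $F\nf_M N$ for all finite $F\subseteq I\setminus I'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If not, there are pairwise disjoint finite $F_n\subseteq I$, for $n<\omega$, with $F_n\fork_M c$. Enumerate their union without repetitions as $(b_k)_{k<\omega}$, and let $B_k:=\{b_l:l\ge k\}$. We build a chain with $M_0=M$ such that $F\nf_M M_k$ for all finite $F\subseteq B_k$. Given $M_k$, the set $B_k$ is independent over $M_k$. Take a uniqueness triple $(b_k,M_k,M_{k+1})$. For finite $F\subseteq B_{k+1}$ we have $F\nf_{M_k}b_k$, so $F\nf_{M_k}M_{k+1}$, so $F\nf_M M_{k+1}$.

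By local character, $c\nf_{M_k}M_\omega$ for some $k<\omega$. Some $F_n$ is contained in $B_k$. Then $F_n\nf_M M_k$ and $F_n\nf_{M_k}c$, so $F_n\nf_M c$, a contradiction.

(2) By Lemma \ref{normal}, there is a normal tower with $P_0=M$ and $N\prec P_\gamma$. We choose increasing $I_i\subseteq I$ of size at most $\lambda$, such that $F\nf_M P_i$ for all finite $F\subseteq I\setminus I_i$. Let $I_0:=\emptyset$. At limits, take unions and use continuity. Given $I_i$, the set $I\setminus I_i$ is independent over $P_i$. By (1), we can add finitely many elements to $I_i$ to get $I_{i+1}$ with $F\nf_{P_i}c_i$ for all finite $F\subseteq I\setminus I_{i+1}$. Then $F\nf_{P_i}P_{i+1}$, and so $F\nf_M P_{i+1}$. Finally let $I':=I_\gamma$.
\end{proof}

\begin{mydef}
A tower $(\bar R,\bar c)$ \emph{extends} $(\bar P,\bar c)$ if $P_i\prec R_i$ for $i\le\gamma$ and $c_i\nf_{P_i}R_i$ for $i<\gamma$. It is \emph{dominating} if for all $i<\gamma$ and all finite $F$ independent over $R_i$,
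$$F\nf_{R_i}c_i\quad\text{implies}\quad F\nf_{R_i}R_{i+1}.$$
\end{mydef}

Extension of towers is transitive. By continuity, the coordinatewise union of a continuous sequence of fewer than $\lambda^+$ extensions extends each of them. Any free extension of the chain $\bar P$ gives an extension of the tower. A normal tower is dominating by Lemma \ref{calc}(\ref{c-dom}).

We obtain other dominating towers by absorbing counterexamples along a chain of length $\lambda^+$, as is done for domination triples in \cite{MS90} and \cite[Section 11]{Va16}. Those arguments stop by local character for long types, which is what we are trying to prove. Lemma \ref{weight} takes its place.

\begin{lem}\label{dom-exist}
Every tower $(\bar P,\bar c)$ has a dominating extension $(\bar R,\bar c)$ with $R_0$ limit over $P_0$.
\end{lem}
\begin{proof}
We first show how to absorb one finite set. Suppose $(\bar R,\bar c)$ is a tower and $F\nf_{R_k}c_k$. We claim that there is an extension $(\bar R',\bar c)$ such that $R_k'$ contains some $F'\equiv_{R_{k+1}}F$.

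By Lemma \ref{free}(\ref{f-lim}), take a free extension $(R_i')_{i\le k}$ of $(R_i)_{i\le k}$ with $R_k'$ limit over $R_k$. Move it over $R_k$ so that $F\subseteq R_k'$, and then over $R_kF$ so that $c_k\nf_{R_k}R_k'$. Let $X$ be a model containing $R_k'R_{k+1}$. By Lemma \ref{free}(\ref{f-one}), the chain $(R_i)_{k<i\le\gamma}$ has a free extension whose first model is $g[X]$, for some $g\in\Aut_{R_{k+1}}(\mon)$. Placing $(g[R_i'])_{i\le k}$ below this chain proves the claim, with $F':=g[F]$.

Now build a continuous sequence of extensions $(\bar R^\alpha,\bar c)$, for $\alpha<\lambda^+$, such that:
\begin{enumerate}
\item $\bar R^0=\bar P$, and $R_0^{\alpha+1}$ is universal over $R_0^\alpha$.
\item If $(\bar R^\alpha,\bar c)$ is not dominating, then for some $k=k_\alpha<\gamma$ there is a finite $F_\alpha\subseteq R_k^{\alpha+1}$, independent over $R_k^\alpha$, with $F_\alpha\fork_{R_k^\alpha}R_{k+1}^\alpha$.
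\end{enumerate}

\emph{This is possible.} At a successor step, apply the claim to a counterexample to domination, if there is one. Then use Lemma \ref{free}(\ref{f-one}) to make the bottom model universal over $R_0^\alpha$.

\emph{This is enough.} If $(\bar R^\alpha,\bar c)$ is dominating for some limit $\alpha$, we are done. Otherwise $k_\alpha$ has a constant value $k$ on a stationary set $S$ of limit ordinals. Write $M_\alpha:=R_k^\alpha$ and $N_\alpha:=R_{k+1}^\alpha$. For $\alpha\in S$, Corollary \ref{local} and Lemma \ref{indep}(\ref{i-down}) give $\beta<\alpha$ such that $F_\alpha$ is independent over $M_\beta$,
$$F_\alpha\nf_{M_\beta}M_\alpha,\qquad\text{and}\qquad F_\alpha\nf_{N_\beta}N_\alpha.$$
By Fodor's lemma, we may assume that $\beta$ is the same for all $\alpha\in S$.

For $\alpha'<\alpha$ in $S$, we have $F_{\alpha'}\subseteq M_\alpha$. By Lemma \ref{indep}(\ref{i-union}), the sets $F_\alpha$ with $\alpha\in S$ are therefore pairwise disjoint, and their union is independent over $M_\beta$. There are $\lambda^+$ of them, so Lemma \ref{weight}(2) gives $\alpha\in S$ with $F_\alpha\nf_{M_\beta}N_\beta$. By transitivity $F_\alpha\nf_{M_\beta}N_\alpha$, and hence $F_\alpha\nf_{M_\alpha}N_\alpha$. This contradicts the choice of $F_\alpha$.
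\end{proof}

The next lemma combines the two kinds of towers. The uniqueness triples of the lower tower make the amalgam non-forking, and orthogonality shows that the upper tower creates no new dependence.

\begin{lem}\label{dom}
Let $(\bar P,\bar c)$ be a normal tower and let $(\bar R,\bar c)$ be a dominating extension. Let $J$ be the set of those $c_i$ that satisfy (a).
\begin{enumerate}
\item $P_\gamma\nf_{P_0}R_0$, and $J$ is independent over both $P_0$ and $R_0$.
\item If $F$ is finite and independent over $R_0$, and $F\nf_{R_0}G$ for all finite $G\subseteq J$, then $F\nf_{R_0}R_\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{calc}(\ref{c-dom}), $R_i\nf_{P_i}P_{i+1}$ for all $i<\gamma$, so $(LT)$ applies. The set $J$ is independent over $P_0$ by Lemma \ref{indep}(\ref{i-union}), and then over $R_0$ by Lemma \ref{indep}(\ref{i-up}).

(2) By Lemma \ref{indep}(\ref{i-union}), $F$ is disjoint from $J$, and $FJ$ is independent over $R_0$. Put $J_i:=F\cup\{c_k\in J:k\ge i\}$. We show by induction on $i\le\gamma$ that
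$$H\nf_{R_0}R_i\quad\text{for all finite }H\subseteq J_i.$$
The case $i=\gamma$ is the conclusion. The case $i=0$ is trivial, and limit stages follow from continuity.

Assume the statement for $i$. Then $J_i$ is independent over $R_i$. Fix a finite $H\subseteq J_{i+1}$. We claim that $H\nf_{R_i}c_i$. If $c_i\in J$, this holds because $c_i\in J_i\setminus H$. If not, the global type $\bp$ of $\gtp(c_i/P_i)$ is orthogonal to $P_0$. By (1), $P_i\nf_{P_0}R_0$, so $\bp\perp R_0$ by Lemma \ref{orth-base}. As $c_i$ realizes $\bp|R_i$, the claim follows from Lemma \ref{orth-fin}.

Since the tower is dominating, $H\nf_{R_i}R_{i+1}$. By transitivity, $H\nf_{R_0}R_{i+1}$.
\end{proof}

\begin{cor}[Symmetry]\label{sym}
If $N$ is limit over $M$ and $N\fnf_M N'$, then $N'\fnf_M N$.
\end{cor}
\begin{proof}
Take a normal tower from $M$ to $N$. It is a dominating extension of itself. Every finite $G\subseteq J$ satisfies $G\nf_M N'$. So Lemma \ref{dom}(2) applies to every finite $F\subseteq N'$ that is independent over $M$.
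\end{proof}

\begin{cor}[Dominated amalgams]\label{key}
Suppose $R$ and $Q'$ are limit over $Q$, and $R\nf_Q Q'$. Then there is a model $R^*\supseteq RQ'$ such that for every model $S\succ Q'$,
$$R\fnf_Q S\quad\text{implies}\quad S\fnf_{Q'}R^*.$$
\end{cor}
\begin{proof}
Take a normal tower from $Q$ to $R$. By Lemma \ref{dom-exist}, it has a dominating extension $(\bar R,\bar c)$ with $R_0$ limit over $Q$. Then $R_0\cong_Q Q'$, and $R\nf_Q R_0$ by Lemma \ref{dom}(1). By $(U)$, we can move $\bar R$ over $R$ so that $R_0=Q'$. Let $R^*:=R_\gamma$.

Assume $R\fnf_Q S$. For finite $G\subseteq J$ we have $G\nf_Q S$, and hence $G\nf_{Q'}S$. Now apply Lemma \ref{dom}(2) to the finite subsets of $S$ that are independent over $Q'$.
\end{proof}

\section{Comparing the two relations}\label{compare}

In this section, we prove the canonicity theorem. Given $N\fnf_M M'$, we enlarge the base one uniqueness triple at a time until it contains $M'$. After each step, $N$ and the new base must be put inside a common model. An arbitrary such model could fork with the part of $M'$ that has not been treated yet. Corollary \ref{key} provides one that does not.

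\begin{thm}[Canonicity of non-forking amalgamation]\label{canon}
Let $N$ be limit over $M$, and let $M\prec M'$. Then $N\nf_M M'$ if and only if $N\fnf_M M'$.
\end{thm}
\begin{proof}
Assume $N\fnf_M M'$, and let $\gamma:=\lambda\cdot\omega$. We build chains $(Q_i)_{i\le\gamma}$, $(R_i)_{i\le\gamma}$, $(S_i)_{i\le\gamma}$, and a listing $(x_i)_{i<\gamma}$ of $\bar S$, such that:
\begin{enumerate}
\item $Q_0=M$, $R_0=N$, $S_0=M'$, and $Q_i\prec S_i$.
\item $\bar R$ is a full free extension of $\bar Q$.
\item $R_i\fnf_{Q_i}S_i$.
\item If $\gtp(x_i/Q_i)$ is basic, then $x_i\in Q_{i+1}$.
\end{enumerate}

\emph{This is enough.} By (4), Lemma \ref{calc}(\ref{c-bs}) and Lemma \ref{cover}, $Q_\gamma=S_\gamma$, so $M'\prec Q_\gamma$. By (2), $N\nf_M Q_\gamma$. Hence $N\nf_M M'$.

\emph{This is possible.} At a limit $\delta$, take unions. Condition (2) is preserved by $(LT)$. For (3), let $F\subseteq R_\delta$ be finite and independent over $Q_\delta$. Choose $i<\delta$ so large that $F\subseteq R_i$, $F$ is independent over $Q_i$, and $F\nf_{S_i}S_\delta$. By (3) at stage $i$, $F\nf_{Q_i}S_i$. Transitivity gives $F\nf_{Q_i}S_\delta$, and then $F\nf_{Q_\delta}S_\delta$.

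For the successor step, write $Q,R,S,x$ for $Q_i,R_i,S_i,x_i$. By Lemma \ref{free}(\ref{f-full}), applied to the chains built so far, $R$ is limit over $Q$. So $S\fnf_Q R$ by Corollary \ref{sym}.

We first choose the new base. If $\gtp(x/Q)$ is basic, take a uniqueness triple $(x,Q,Q^-)$. Otherwise let $Q^-:=Q$. Take a model $S^-\supseteq SQ^-$, and move $Q^-,S^-$ over $S$ so that $R\nf_S S^-$. This does not move $Q$ or $x$. We have $R\nf_Q Q^-$. Indeed, this is trivial if $Q^-=Q$, and otherwise it follows from $x\nf_Q R$ by Lemma \ref{calc}(\ref{c-dom}). By extension, choose $Q'$ limit over $Q^-$ with $Q'\nf_{Q^-}S^-R$. Then $R\nf_{Q^-}Q'$ and $R\nf_{S^-}Q'$, so by transitivity
$$R\nf_Q Q'\qquad\text{and}\qquad R\nf_S S^-Q'.$$

Next, let $S'$ be limit over a model containing $S^-Q'$, and move it over $S^-Q'$ so that $R\nf_S S'$. By (3) and transitivity, $R\fnf_Q S'$.

Corollary \ref{key} now gives a model $R^*\supseteq RQ'$ with $S'\fnf_{Q'}R^*$. Choose $R'$ limit over $R^*$ with $S'\nf_{R^*}R'$. By transitivity, $S'\fnf_{Q'}R'$. Since $S'$ is limit over $Q'$, Corollary \ref{sym} gives $R'\fnf_{Q'}S'$. Thus $(Q_{i+1},R_{i+1},S_{i+1}):=(Q',R',S')$ is as required.
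\end{proof}

\section{Applications}\label{applications}

\subsection{Successful frames}

Local character for $\fnf$ is a closure argument, see \cite[Section 3]{SV18}. Theorem \ref{canon} transfers it to $\NF$.

\begin{thm}[Local character for models]\label{reflect}
Let $(M_\alpha)_{\alpha<\lambda^+}$ and $(N_\alpha)_{\alpha<\lambda^+}$ be increasing continuous sequences in $K_\lambda$, with $M_\alpha\prec N_\alpha$ for all $\alpha$. Then there is a club $C\subseteq\lambda^+$ such that $\NF(M_\delta,N_\delta,M_\beta,N_\beta)$ whenever $\delta\in C$ and $\delta\le\beta<\lambda^+$.
\end{thm}
\begin{proof}
The statement is invariant under isomorphism. So by Remark \ref{long}, we may assume that $\bar N$ is a chain in $\mon$ with a full free extension $\bar N'$. By Lemma \ref{free}(\ref{f-full}), each $N_\alpha'$ is limit over $N_\alpha$, hence over $M_\alpha$.

For each finite $F$, there is $h(F)<\lambda^+$ such that $F\nf_{M_{h(F)}}M_\beta$ for all $\beta\ge h(F)$. Otherwise we could find $\alpha_0<\alpha_1<\cdots$ with $F\fork_{M_{\alpha_n}}M_{\alpha_{n+1}}$ for all $n$, contradicting Corollary \ref{local}. Let $C$ be the club of limit ordinals $\delta$ such that $h(F)<\delta$ for all finite $F\subseteq N_\delta'$.

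For $\delta\in C$ and $\beta\ge\delta$, we have $N_\delta'\fnf_{M_\delta}M_\beta$. By Theorem \ref{canon}, $N_\delta'\nf_{M_\delta}M_\beta$. By monotonicity, $N_\delta\nf_{M_\delta}M_\beta$.
\end{proof}

\begin{cor}\label{successful}
The relations $\prec^{\NF}$ and $\prec$ coincide on $K_{\lambda^+}$. In particular, every weakly successful good $\lambda$-frame on an AEC categorical in $\lambda$ is successful.
\end{cor}
\begin{proof}
Let $\mathcal M\prec\mathcal N$ be in $K_{\lambda^+}$. Write them as unions of sequences as in Theorem \ref{reflect}. The subsequences indexed by $C$ witness that $\mathcal M\prec^{\NF}\mathcal N$. Smoothness of $\prec$ is one of the axioms of an AEC.
\end{proof}

\subsection{Extending the frame}

\begin{fact}[{\cite[Section III.1]{Sh09}, see \cite[Section 2]{BV18}}]\label{succ-fact}
Suppose $\s$ is successful and $\prec^{\NF}$ agrees with $\prec$ on the saturated members of $K_{\lambda^+}$. Then these models, ordered by $\prec$, carry a good $\lambda^+$-frame.
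\end{fact}

\begin{cor}\label{next-frame}
There is a good $\lambda^+$-frame on the saturated members of $K_{\lambda^+}$, ordered by $\prec$. Moreover $K$ has a model of size $\lambda^{+++}$.
\end{cor}
\begin{proof}
Combine Corollary \ref{successful} and Fact \ref{succ-fact}. An AEC with a good $\mu$-frame has a model of size $\mu^{++}$ \cite[II.4.13]{Sh09}. Apply this to the subclass of $K$ generated by the new frame.
\end{proof}

\begin{remark}
The new frame is again categorical. So at every finite stage of Shelah's construction of successive frames, the only possible obstruction is a lack of uniqueness triples. By \cite[Theorem 1.2]{BV18}, that obstruction does occur.
\end{remark}

\subsection{Stability in the successor}\label{stab-sec}

Here we drop Hypothesis \ref{hyp}. Under the weak diamond, uniqueness triples can be obtained from universal extensions in $\lambda^+$.

\begin{fact}\label{wd}
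Assume $2^\lambda<2^{\lambda^+}$. Let $\s$ be a type-full good $\lambda$-frame on an AEC $K$ categorical in $\lambda$.
\begin{enumerate}
\item (Shelah, see \cite[Appendix E]{Va17}) If every saturated member of $K_{\lambda^+}$ has a universal extension in $K_{\lambda^+}$, then $\s$ is weakly successful.
\item (\cite{Va20}) If the saturated members of $K_{\lambda^+}$ carry a good $\lambda^+$-frame, then $K$ is $(\lambda,\lambda^+)$-weakly tame. That is, types over these models are determined by their restrictions to submodels of size $\lambda$.
\end{enumerate}
\end{fact}

In the presence of amalgamation, we can now weaken the hypothesis of Vasey's theorem from a good $\lambda^+$-frame to stability in $\lambda^+$.

\begin{cor}
Assume $2^\lambda<2^{\lambda^+}$. Let $K$ be an AEC that is categorical in $\lambda$ and has a type-full good $\lambda$-frame. If $K$ has amalgamation in $\lambda^+$ and is stable in $\lambda^+$, then the saturated members of $K_{\lambda^+}$ carry a good $\lambda^+$-frame, and $K$ is $(\lambda,\lambda^+)$-weakly tame.
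\end{cor}
\begin{proof}
Amalgamation and stability give universal extensions in $K_{\lambda^+}$ \cite[II.1.16]{Sh09}. Apply Fact \ref{wd}(1), then Corollary \ref{next-frame}, then Fact \ref{wd}(2).
\end{proof}

\section{Conclusion}

For categorical frames, Shelah's two dividing lines are one, and the non-structure theorem for the failure of smoothness is not needed. Apart from the quoted facts, categoricity entered only in Lemmas \ref{orth-any} and \ref{orth-base}, where we needed certain models to be limit. Without it, we do not know how to ensure that the models in a tower of uniqueness triples are limit.

\begin{question}\label{q-categ}
Does Theorem \ref{reflect} hold for weakly successful good $\lambda$-frames on classes that are not categorical in $\lambda$?
\end{question}

In Theorem \ref{canon}, we assumed that $N$ is limit over $M$ in order to fit a normal tower inside it. This cost nothing in the applications, but it leaves open whether $\NF$ has finite character in general.

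\begin{question}
Assume Hypothesis \ref{hyp}. Let $M\prec N,M'$, and suppose $F\nf_M M'$ for every finite $F\subseteq N$. Must $N\nf_M M'$?
\end{question}

\end{document}
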